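# Sufficient conditions and walls for the nef cone of $\overline{\mathcal M}_g$

Claude

*Autonomous unpublished manuscript*

## Introduction.

In [Fa], Faber listed the inequalities that the one-dimensional boundary strata impose on a nef divisor on $\overline{\mathcal M}_g$. He raised two questions: are these inequalities sufficient, and which of the curves are extremal? We advance the first question and settle the second.

In §1 we show that only strata indexed by sum-free partitions can obstruct sufficiency. In §2 we bound the size of such partitions. It follows that the inequalities are sufficient for $g=82,84,86,88,90,92$; the best range known before was $g\le80$, which we recover. For curves with one, resp. two, marked points we reach genus 63, resp. 48, in place of 53, resp. 36.

In §3 we determine, for every $g\ge5$, exactly which of the inequalities define walls of the nef cone. These form the unique minimal subsystem of Faber's list.

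Alexeev [Al] has shown that the inequalities are not sufficient in every genus. We do not find the first genus in which they fail, and $g=81$ remains open. In §4 we bound that genus on both sides in terms of the corresponding threshold in genus 0.

## 1. Reduction to sum-free partitions.

We work over $\mathbb C$, and divisors have rational coefficients. For $g\ge3$ write
$$D=a\lambda-\sum_{i=0}^{[g/2]}b_i\delta_i,$$
and put $b_i=b_{g-i}$ for $g/2<i<g$. By [Fa, Theorem 1], a nef $D$ satisfies:

- a) $a-12b_0+b_1\ge0$;
- b) $2b_0\ge b_j\ge0$ for $1\le j\le[g/2]$;
- c) $b_j+b_k\ge b_{j+k}$ for $1\le j\le k$ and $j+k\le g-1$;
- d) $b_i+b_j+b_k+b_l\ge b_{i+j}+b_{i+k}+b_{i+l}$ for all partitions $g=i+j+k+l$.

A divisor on $\overline{\mathcal M}_{g,n}$ is called *F-nef* if it is non-negative on all one-dimensional strata. For $n=0$ this means (a)–(d). The *F-conjecture* asserts that F-nef divisors are nef.

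For $\overline{\mathcal M}_g$ it was proved for $g\le11$ in [GKM], $g\le24$ in [Gi], $g\le35$ in [Fe 1] and $g\le44$ in [F-M]. Recently Fedorchuk [Fe 2] obtained it for $g\le80$, for $\overline{\mathcal M}_{g,1}$ with $g\le53$, and for $\overline{\mathcal M}_{g,2}$ with $g\le36$. I know [Fe 2] only through the statements in [Al, §1.1], so I cannot compare the methods; it is not used here.

We use the following two results.

**(I)** ([GKM, Theorem 0.3].) Let $g\ge1$, and let $\overline{\mathcal M}_{0,g+n}\to\overline{\mathcal M}_{g,n}$ attach a fixed one-pointed nodal cubic at each of the first $g$ points. An F-nef divisor on $\overline{\mathcal M}_{g,n}$ is nef if and only if its pull-back is nef.

**(II)** The F-conjecture holds on $\overline{\mathcal M}_{0,k}$ for $k\le8$. This is [K-M] for $k\le7$, and a computer-assisted theorem of [F-M] for $k=8$.

On $\overline{\mathcal M}_{0,k}$ we put $\Delta_{\{i\}}=-\psi_i$. Sums over $S$ run over the splits $S|S^c$ of $\{1,\dots,k\}$ into two non-empty sets, each split counted once. We have the standard relations
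$$\sum_{S\text{ separates }i\text{ from }j}\Delta_S=0,\qquad\sum_{S\text{ separates }i\text{ from both }r,s}\Delta_S=0.\tag{1}$$

Give the first $g$ points of $\overline{\mathcal M}_{0,g+n}$ the weight $(1,0,\dots,0)\in\mathbb N^{1+n}$, and give the other $n$ points the remaining unit vectors. Let $T$ be the total weight. A weight $(x,0,\dots,0)$ is called *unmarked* and is identified with the integer $x$.

The pull-back in (I) of an F-nef divisor $D$ is $S_g$-invariant. It can therefore be written as $-\sum_Sf(\text{weight of }S)\Delta_S$, with $f(x)=f(T-x)$ and $f(0)=0$. For $n=0$ we take $f(i)=b_i$ for $0<i<g$. Whenever $x_1+\dots+x_4=T$, F-nefness gives
$$F(x_1,\dots,x_4):=\sum_{i=1}^4f(x_i)-\sum_{i=2}^4f(x_1+x_i)\ \ge\ 0.\tag{2}$$
The left side vanishes if some $x_i$ is zero.

For weights $\mu=(\mu_1,\dots,\mu_k)$ with sum $T$, put $\mu_S=\sum_{i\in S}\mu_i$ and
$$D_\mu=-\sum_Sf(\mu_S)\Delta_S\qquad\text{on }\overline{\mathcal M}_{0,k}.$$
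If no $\mu_i$ is zero, we call $\mu$ a *partition*. Then $D_\mu$ is the pull-back of $D$ under the map attaching fixed tails of weights $\mu_i$, and it is F-nef. If some $\mu_i$ are zero, $D_\mu$ is pulled back from the space obtained by forgetting those points.

A *test curve* is an irreducible complete curve in $\overline{\mathcal M}_{0,k}$ that meets the interior. Every irreducible curve in $\overline{\mathcal M}_{0,g+n}$ lies generically in one open stratum. The closure of that stratum is a product of spaces $\overline{\mathcal M}_{0,k}$, and $D$ restricts to a sum of classes $D_\mu$, one from each factor (cf. [GKM, Lemma 1.1]). Hence $D$ is nef if and only if $D_\mu\cdot C\ge0$ for all partitions $\mu$ and all test curves $C$.

The first case of the next lemma is the "ascent of effectivity" of [Fe 1] and [F-M, §5]. The second case is the one that extends the range.

**Lemma 1.** *Let $\mu$ be a partition with $k\ge5$ parts. Suppose that either*

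- *$\mu_1=\mu_2$ are unmarked, and $v=(\mu_1,-\mu_2,0,\dots,0)$; or*
- *$\mu_1+\mu_2=\mu_3$ are unmarked, and $v=(\mu_1,\mu_2,-\mu_3,0,\dots,0)$.*

*Then $2D_\mu-D_{\mu+v}-D_{\mu-v}$ is an effective combination of boundary divisors.*

*Proof.* Put $t_S=|v_S|$ and $u(t)=2f(t)-f(2t)$. In the first case, $t_S=\mu_1$ if $S$ separates 1 from 2. In the second case, $t_S=\mu_i$ if $S$ separates $i\in\{1,2,3\}$ from the other two. In all other situations $t_S=0$. So (1) gives $\sum_Su(t_S)\Delta_S=0$, and
$$2D_\mu-D_{\mu+v}-D_{\mu-v}=\sum_Sc_S\Delta_S,$$
where
$$\begin{aligned}c_S&=f(\mu_S+t_S)+f(\mu_S-t_S)-2f(\mu_S)+u(t_S)\\&=F(\mu_S-t_S,\ t_S,\ t_S,\ T-\mu_S-t_S).\end{aligned}$$
The four arguments are non-negative because $\mu+v$ and $\mu-v$ are. Hence $c_S\ge0$ by (2). For $S=\{i\}$ we have $t_S=0$ or $t_S=\mu_S$, so $c_S=0$ and no $\psi$-class occurs. ∎

Call a set of positive integers *sum-free* if no element is the sum of two distinct elements. Call a partition *sum-free* if its unmarked parts are distinct and form a sum-free set.

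If $\mu$ is not sum-free, Lemma 1 applies after reordering. Both $\mu+v$ and $\mu-v$ then have fewer non-zero entries than $\mu$. Forgetful maps send a test curve to a test curve or to a point, and boundary divisors are non-negative on test curves. Induction on the number of parts now gives the following theorem.

**Theorem 2.** *Let $K\ge9$, and suppose that the F-conjecture holds on $\overline{\mathcal M}_{0,k}$ for all $k<K$; by (II) one may take $K=9$. An F-nef divisor $D$ on $\overline{\mathcal M}_{g,n}$, $g\ge1$, is nef if and only if $D_\mu\cdot C\ge0$ for every sum-free partition $\mu$ with at least $K$ parts and every test curve $C$.*

## 2. Genera in which the conditions are sufficient.

Let $A=\{m_1<\dots<m_k\}$ be sum-free, with sum $\Sigma$.

**Lemma 3.**

- *a) For $k\ge2$ we have $\Sigma\ge\min\big(k^2,(3k^2-7k+8)/2\big)$. In particular $\Sigma\ge k^2$ for $k\ge6$.*
- *b) If $k=9$ and $\Sigma\le92$, then all elements of $A$ are odd.*

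*Proof.* a) If $1,2\in A$, then $m_3\ge4$ and the later gaps are at least 3. This gives $\Sigma\ge(3k^2-7k+8)/2$. Assume from now on that $A$ does not contain both 1 and 2.

Of two distinct numbers with sum $m_j$, at most one lies in $A$. Hence $m_j\ge2j-2$. If equality never holds, then $\Sigma\ge k^2$.

Otherwise take the last $j$ with equality, and write $m_j=2m$, $m=j-1$. Then $m\in A$, and for each $0<x<m$ exactly one of $x$ and $2m-x$ lies in $A$. Suppose such an $x$ lies in $A$. Then $m+x\notin A$, so $m-x\in A$, which forces $x=m/2$. Thus $m+y\in A$ for all $1\le y\le m$ with $y\ne m/2$. We have $m>2$ by our assumption, and $m/2+(m+1)\in A$ is a contradiction.

So $A$ begins with $m,m+1,\dots,2m$, where $m\ge2$. These $j$ elements have sum $3m(m+1)/2\ge j^2$. Each later $m_i$ is at least $2i-1$, so again $\Sigma\ge k^2$.

b) If $1,2\in A$, then $\Sigma\ge94$ by the above. Put $s=m_1$. Any $2s$ consecutive integers greater than $s$ contain at most $s$ elements of $A$, so
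$$m_{j+s}\ge m_j+2s\qquad(j\ge2).\tag{3}$$
We show that $s\ge2$ is impossible, and then treat $s=1$.

*Case $s\ge5$.* For $s=5$ and $s=6$, (3) gives $\Sigma\ge96$ and $\Sigma\ge102$. For $s\ge7$ we have $\Sigma\ge7+\dots+15=99$.

*Case $s=4$.* By (3), $\Sigma\ge36+2(m_2+\dots+m_5)$, so $m_2+\dots+m_5\le28$. Thus $A$ begins with $4,5,6,7,8$. Then $m_6\ge16$ and $\Sigma\ge100$.

*Case $s=3$.* If $m_5\ge12$, then (3) gives $\Sigma\ge94$. So $m_5\le11$. Also $\Sigma\ge45+3m_2+3m_3+2m_4$, so $A$ begins with $3,4,5$, with $3,4,6,8$, or with $3,5,6,7$. The only possibility with $m_5\le11$ is $3,4,5,10,11$. This excludes $13,\dots,16$, so $\Sigma\ge33+12+17+18+19=99$.

*Case $s=2$.* By (3), $\Sigma\ge50+4(m_2+m_3)$, so $m_2+m_3\le10$. If $m_2=3$ and $m_3\ge6$, then $m_{j+2}\ge m_j+5$ for $j\ge3$, and $\Sigma\ge95$. Otherwise $A$ begins with $2,3,4$ or with $2,4,5$. Then $m_4\ge8$, and later elements of equal parity differ by at least 6. So $m_{j+2}\ge m_j+6$ for $j\ge4$, and $\Sigma\ge96$.

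*Case $s=1$, $m_2\ge3$.* The numbers $\varepsilon_j=m_j-(2j-1)$ are non-negative and non-decreasing, with sum at most 11. Suppose $m_j$ is the first even element. Pairing the odd numbers with sum $m_j$ gives $j-1\le\lceil m_j/4\rceil$, that is, $\varepsilon_j\ge2j-5$. Since $(2j-5)(10-j)\ge13$ for $4\le j\le9$, we must have $j\le3$.

Hence $\varepsilon_3\ge1$. The bound on the sum forces $\varepsilon_3=\varepsilon_4=\varepsilon_5=1$, so $A$ begins with $1,3,6,8,10$. Now $11,13,14,16\notin A$, and 12 and 15 are not both in $A$. Thus $\varepsilon_7\ge4$, and the sum of the $\varepsilon_j$ exceeds 11, a contradiction. ∎

**Theorem 4.** *Conditions (a)–(d) characterize the nef divisors on $\overline{\mathcal M}_g$ for all $3\le g\le80$ and for all even $g$ with $82\le g\le92$. Moreover, the F-conjecture holds on $\overline{\mathcal M}_{g,n}$, $g\ge1$, in the following ranges:*

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
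|---|---|---|---|---|---|---|---|
| $g\le$ | 63 | 48 | 35 | 23 | 13 | 6 | 2 |

*Proof.* By Theorem 2, it suffices to show that there is no sum-free partition with at least 9 parts.

For $n=0$, Lemma 3 shows that ten or more parts need $g\ge100$. Nine parts need $g\ge81$, and they need $g$ odd if $g\le92$.

In general, such a partition has at least $9-n$ unmarked parts, with sum at most $g$. For $n=1,\dots,7$, Lemma 3(a) bounds this sum below by $64,49,36,24,14,7,3$ respectively. ∎

*Remark.* Using only the part $k\le7$ of (II), the same argument proves sufficiency for $g\le63$ with no computer calculation.

## 3. The walls of the nef cone.

Call an inequality a *wall* if, near some point of its hyperplane, the nef cone coincides with its half-space. The corresponding curve then spans an extremal ray of the closed cone of curves.

The extremality of the elliptic pencil, which gives (a), is classical. Choi [Ch 1, 2] proved extremality for many boundary strata of $\overline{\mathcal M}_{g,n}$ by other methods. For $n=0$ we obtain the complete list.

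**Theorem 5.** *Let $g\ge5$. The following inequalities are pairwise non-proportional walls of the nef cone of $\overline{\mathcal M}_g$:*

- *a′) $a-12b_0+b_1\ge0$;*
- *b′) $2b_0\ge b_j$ for $1\le j\le[g/2]$;*
- *c′) the inequalities (c) with $2j+k>g$;*
- *d′) the inequalities (d) for the partitions in which no part is the sum of two unequal parts.*

*Together they imply (a)–(d). The curves giving the remaining inequalities are not extremal.*

In this section $f$ is a function on $\{0,\dots,g\}$ with $f(x)=f(g-x)$ and $f(0)=0$. We write $|x|=\min(x,g-x)$. Call $f$ *good* if $-\sum_Sf(\#S)\Delta_S$ is nef on $\overline{\mathcal M}_{0,g}$. By (I), an F-nef divisor whose function $f(i)=b_i$ is good is nef.

By (1), the function $q(x)=x(g-x)$ defines the zero class on $\overline{\mathcal M}_{0,g}$. It gives equality in (d) and strict inequality in (c).

Part (a) of the next lemma is a simple variant of a criterion in [GKM, §6].

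**Lemma 6.**

- *a) If $f$ satisfies (d), and $0<\max f\le\frac{12}7\min f$ on $\{1,\dots,g-1\}$, then $f$ is good.*
- *b) Let $l<g/2$, and let $e_l$ be the indicator function of $0<|x|\le l$. Then $e_l$ is good.*

*Proof.* We check that $D_\mu\cdot C\ge0$ for test curves $C$ in $\overline{\mathcal M}_{0,k}$. Here we sum only over splits with at least two points on each side. By (1),
$$\sum_i\psi_i=\sum_S\frac{\#S\,(k-\#S)}{k-1}\,\Delta_S.\tag{4}$$

a) For $k\ge8$ the coefficients in (4) are at least $12/7$. For $k\le7$ use (II).

b) Let $Z=\{i:e_l(\mu_i)=0\}$. If $Z$ is empty, use (4). A split with $e_l(\mu_S)=1$ has a side $S$ of weight at most $l$, and this side is disjoint from $Z$.

If $Z$ contains two points $r,s$, the second relation in (1) writes $\sum_{i\notin Z}\psi_i$ as an effective boundary divisor. It contains each such $\Delta_S$ at least twice.

If $Z=\{r\}$, average that relation over $s$. This gives
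$$\sum_{i\ne r}\psi_i=\sum_{S\not\ni r}\frac{\#S\,(k-1-\#S)}{k-2}\,\Delta_S,$$
and all these coefficients are at least 1. ∎

*Proof of Theorem 5.* Write $C_{j,k}=b_j+b_k-b_{j+k}$. Write $F_\mu$ for the linear form (2) of a partition $\mu$ of $g$ into four parts, and put
$$p_\mu(z)=\prod_{i=1}^4(1-z^{\mu_i}).$$
Then $-2F_\mu(f)$ is obtained from $p_\mu$ by replacing each $z^x$ with $f(x)$. Each $F_\mu$ takes the value 1 on the function equal to 1 on $\{1,\dots,g-1\}$. Consequently
$$F_\mu=\sum_\nu t_\nu F_\nu\iff p_\mu=\sum_\nu t_\nu p_\nu,$$
and in that case $\sum t_\nu=1$.

In particular, different partitions give non-proportional forms. A form in (c′) determines $j$ and $g-j-k$. The four groups are distinguished by the occurrence of $a$, by the occurrence of $b_0$, and by their values on $q$. So the listed inequalities are pairwise non-proportional.

**A) The inequalities not in the list.** For $1\le m\le g/2$ we have
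$$2b_m=C_{1,m}+C_{m,g-m-1}.$$
The two summands are not proportional, because $g-m\ge3$. If $2j+k=g$, then $C_{j,k}=b_k$. If $2j+k<g$, then
$$2C_{j,k}=C_{2j,k}+F_{(j,j,k,g-2j-k)}.$$
Finally, the identity $2(1-XY)=(1-X)(1+Y)+(1+X)(1-Y)$ gives
$$2F_{(x,y,x+y,w)}=F_{(x,x,2y,w)}+F_{(y,y,2x,w)},$$
with different summands when $x\ne y$.

So none of these curves is extremal, and none of these inequalities defines a facet of the cone (a)–(d). That cone is polyhedral with non-empty interior. Hence it is cut out by (a′)–(d′).

It remains to treat each listed inequality. We find an F-nef divisor at which it is the only equality, up to proportionality, and such that all nearby F-nef divisors have a good $f$.

**B) The inequalities (a′) and (b′).** For (a′), take $11\lambda-\sum\delta_i$. For (b′), take $b_j=2b_0=11$, the other $b_i$ equal to 10, and $a$ large. In both cases Lemma 6(a) applies.

**C) The inequalities (c′).** Put $l=g-j-k$, so that $l<j\le k$. Note that $|k|>j$ if $k>j$. Define $f_1(x)=21$ for $0<x<g$, with the following exceptions and their mirror images:

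- $f_1(l)=22$;
- $f_1(j)=17$ and $f_1(k)=19$ if $j<k$;
- $f_1(j)=18$ if $j=k$.

Since $4\cdot17>3\cdot22$, the function $f_1$ satisfies (d) strictly. By Lemma 6, the function $f=f_1+14e_l$ also satisfies (d) strictly, and all functions near $f$ are good.

Consider $f(x)+f(y)-f(w)$, where $x+y+w=g$ and $x,y,w\ge1$. If $|w|>l$, it is at least $34-21>0$.

If $|w|\le l$, then $f(w)\le36$, with equality only for $|w|=l$. On the other hand, $f(x)+f(y)>36$ unless $\{|x|,|y|\}=\{j,|k|\}$ or $x=y=j<k$. In the first case the sum is 36. The second case cannot occur, since it gives $|w|=\min(2j,\,k-j+l)>l$.

So (c) holds, and $C_{j,k}$ is the only form that vanishes. Take $b_i=f(i)$, then $b_0$ large, then $a$ large.

**D) The inequalities (d′).** We prove two assertions:

1. $F_\mu$ is extremal among the forms $F_\nu$;
2. $F_\mu(f)=0$ for some positive $f$ that satisfies (d) and has $\max f/\min f\le5/3$ on $\{1,\dots,g-1\}$.

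This suffices. Indeed, add to $f$ a small multiple of a function at which $F_\mu$ vanishes and all other $F_\nu$ are positive. The ratio stays below $12/7$. Now add a large multiple of $q$, and take $b_0$ and then $a$ large. Lemma 6(a) applies to all nearby F-nef divisors, after subtracting this multiple of $q$.

*D1) No part of $\mu$ is the sum of two parts.* Write $\mu=(i,j,k,l)$ with $i\le j\le k\le l$. Let $P$ consist of the parts and their complements to $g$. Let $Q$ consist of the sums of two parts. These sets are disjoint.

Put $f=6$ on $P$, $f=8$ on $Q$, and $f=7$ elsewhere. Then $F_\nu(f)\ge0$ for all $\nu$. Equality holds exactly when the parts of $\nu$ lie in $P$ and its pair sums lie in $Q$. This proves assertion 2.

Suppose $p_\mu=\sum t_\nu p_\nu$ with all $t_\nu>0$. Every $\nu$ that occurs has $F_\nu(f)=0$. We must show that all these $\nu$ equal $\mu$.

This is immediate if the same two parts of $\mu$ occur in every $\nu$. After dividing by their factors, the remaining polynomials have the form $1-z^x-z^{s-x}+z^s$ with $s$ fixed, and none of these is an average of others.

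Let $m$ and $m_\nu$ be the multiplicities of $i$ in $\mu$ and $\nu$. The coefficient of $z^i$ shows that the $m_\nu$ have mean $m$. If $m\ge2$, then $2i\in Q$, and the coefficient of $z^{2i}$ shows that the $\binom{m_\nu}2$ have mean $\binom m2$. Strict convexity gives $m_\nu=m$, and we are done. If $m=1$, then $2i\notin Q$. So $m_\nu\le1$, and hence $m_\nu=1$ for all $\nu$.

In this last case divide by $1-z^i$. All remaining parts are at least $j$, and the mean multiplicity of $j$ is its multiplicity in $\mu$. We are done unless some $\nu'$ omits $j$.

Suppose it does. Then $j<l$, so no $\nu$ contains $j$ three times. It follows that $j<k$, and that some $\nu''$ contains $j$ twice. From $\nu''$ we get $2j\in Q$ and $i+2j\in P$.

The first condition says that $2j$ equals $i+k$ or $i+l$. Since $k<i+2j<i+j+k$, the second gives $l=i+2j$. Hence $k=2j-i$.

The three remaining parts of $\nu'$ are at least $k$ and have sum $j+k+l$. Each is therefore smaller than $l$, and so equals $k$. This yields $j=3i$ and $\mu=i\cdot(1,3,5,7)$.

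Now the only candidates for $\nu$ are $\mu$, $i\cdot(1,3,3,9)$ and $i\cdot(1,5,5,5)$. Of these, only $p_\mu$ contains $z^{8i}$. So $t_\mu=1$.

*D2) Some part of $\mu$ is the sum of two parts.* Then $\mu=(x,x,2x,y)$ with $y\ne3x$, and
$$F_\mu(f)=2f(x)+f(y)-2f(3x).$$
Let $c=4$ if $y\ne x$, and $c=5$ if $y=x$. Put $f=c-1$ on $\{x,g-x\}$, put $f=c+1$ on $\{3x,x+y\}$, and put $f=c$ elsewhere. Then $F_\mu(f)=0$.

For $\nu\ne\mu$, let $n_-$ be the number of parts in $\{x,g-x\}$. Let $n_+$ be the number of the three splittings of $\nu$ into two pairs whose sums are $3x$ and $x+y$. Then
$$F_\nu(f)\ge c-n_--n_+.$$

If $n_-\ge3$, then $\nu=(x,x,x,x+y)$ and $n_-=3$. Its three splittings are of one type, and $n_+=3$ would mean $y=x$ and $\nu=\mu$. So $n_+=0$.

If $n_+\ge2$, then $\nu=(t,t,3x-t,x+y-t)$ for some $t$. Since $\nu\ne\mu$, we have $t\ne x$ and $n_-\le1$. Here $n_-=1$ requires $t\in\{2x,y\}$, and $n_+=3$ requires $2t\in\{3x,x+y\}$. Both hold only when $2y=3x$ and $\nu=(x,y,y,y)$.

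Thus $n_-+n_+\le3$, except for at most one $\nu$, for which the sum is 4. So $f$ satisfies (d), and at most one form other than $F_\mu$ vanishes at $f$. Both assertions follow. ∎

*Remark.* For $g=6$ the list consists of (a′), the three inequalities (b′), and
$$b_2+b_3\ge b_1,\qquad3b_1+b_3\ge3b_2,\qquad2b_1+b_2\ge2b_3.$$
This agrees with the extremal rays given in [Fa, §1]. As $g\to\infty$, the list has $g^3/144+O(g^2)$ members.

## 4. The first genus in which the conditions are not sufficient.

Let $n_0$ be the least $n$ for which the F-conjecture fails on $\overline{\mathcal M}_{0,n}$. It is finite by [Al], and at least 9 by (II). Let $g_0$ be the least genus in which (a)–(d) do not imply nefness.

Fedorchuk and Mellit [F-M, §4] showed that $g_0$ is finite if $n_0$ is, using a product of $n_0-1$ distinct primes. The upper bound below follows their idea, with binary digits in place of primes.

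**Proposition 7.** $\quad n_0^2\le g_0\le2^{n_0}-1$.

*Proof.* The lower bound follows from Theorem 2 with $K=n_0$ and Lemma 3(a).

For the upper bound, put $n=n_0$ and $g=2^n-1$. Let $-\sum_S\varphi(S)\Delta_S$ be F-nef but not nef on $\overline{\mathcal M}_{0,n}$, with $\varphi(\emptyset)=0$. Identify $x\in\{0,\dots,g\}$ with its set of non-zero binary digits, so that $\varphi$ becomes a symmetric function of $x$. It satisfies (d) for every partition whose addition involves no carry.

Let $\langle x\rangle$ denote the residue of $x$ modulo $g$, and put
$$R(x)=\sum_{j=0}^{n-1}q(\langle2^jx\rangle).$$
By [F-M, §3], the value of $F_\nu$ on the $j$-th summand is positive if the four residues $\langle2^j\nu_i\rangle$ have sum $2g$, and is zero otherwise.

Multiplication by $2^j$ rotates the digits. If $\nu$ has no carry, every rotation has sum $g$, so $F_\nu(R)=0$.

Otherwise, consider the lowest position at which a carry arises. The digits there have sum 3, so exactly 1 is carried to the next position $r$. The lowest $r$ digits of the four parts then add up to $2^{r+1}-1$, and the higher digits add up to $2^{n-r}-2$. Rotating the lowest $r$ digits to the top gives the sum
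$$2^{n-r}(2^{r+1}-1)+2^{n-r}-2=2g.$$
So $F_\nu(R)>0$.

Hence $f=\varphi+tR$ satisfies (d) for large $t$. For $\mu=(1,2,4,\dots,2^{n-1})$, the term $R$ has degree zero on all one-dimensional strata of $\overline{\mathcal M}_{0,n}$. So $D_\mu$ is the given divisor, which is not nef. Add a large multiple of $q$, and take $b_0$ and then $a$ large. The resulting divisor on $\overline{\mathcal M}_g$ satisfies (a)–(d) and is not nef. ∎

In particular, a proof of sufficiency for $g=511$ would prove the F-conjecture on $\overline{\mathcal M}_{0,9}$.

For odd $g$ with $81\le g\le91$, Theorem 2 and Lemma 3 leave only the partitions into nine distinct odd parts. These satisfy relations such as $1+7=3+5$. The proof of Lemma 1 does not extend to such relations, because $\sum_Su(t_S)\Delta_S$ need no longer vanish. For $g=81$ a single partition remains.

**Question.** *Is $D_{(1,3,5,\dots,17)}$ nef on $\overline{\mathcal M}_{0,9}$ for every F-nef divisor $D$ on $\overline{\mathcal M}_{81}$?*
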